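\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nc}{{\rm NC}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[A short proof of shellability]
{A short proof of the shellability of noncrossing partition lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis, Brady and Watt showed that the noncrossing partition lattice
of every finite Coxeter group is EL-shellable. We derive this theorem by a
short case-free induction from two textbook facts about simple systems of
roots.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $W$ be a finite Coxeter group, realized as a real reflection group, and
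let $T$ be its set of reflections. Write $l_T(w)$ for the least number of
reflections with product $w$, and set $u \preceq v$ when
$l_T(u) + l_T(u^{-1}v) = l_T(v)$. The elements below a Coxeter element
$\gamma$ in this partial order form the \emph{noncrossing partition lattice}
$\nc_W(\gamma)$, or simply $\nc_W$. It generalizes the lattice studied by
Kreweras \cite{Kr} and arose in the theory of Artin groups \cite{Be, BW1}.
This note gives an elementary proof of the following result of Athanasiadis,
Brady and Watt.

\begin{theorem}[{\cite[Theorem 1.1]{ABW}}]
For every finite Coxeter group $W$, the lattice $\nc_W$ is EL-shellable.
\label{thm:main}
\end{theorem}

Types $A$ and $B$ had been settled earlier, by Bj\"orner and Edelman
\cite[Example 2.9]{Bj} and by Reiner \cite{Re}. The difficulty in general is
to order $T$ so that no element of $\nc_W$ has two increasing shortest
factorizations into reflections. In \cite{ABW} this is done by showing that
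the roots of such a factorization form a simple system. The argument for
general $W$ rests on Steinberg's enumeration of the positive roots \cite{Ste},
on Bessis's results on parabolic Coxeter elements \cite{Be} and on several
results of Brady and Watt \cite{BW2}, notably their inequalities between roots
and vertices of the Petrie polygon and their recursive description of simple
systems. For Weyl groups, another proof comes from the work of Barnard and
Hanson on wide subcategories \cite[Theorem A]{BH}, through the correspondence
of \cite{IT}. Recently Defant and Williams \cite{DW} gave a new uniform proof
by expanding the full twist in the Hecke algebra. Each of these papers also
treats orderings or lattices which are not considered here.

Our proof aims at the same description of increasing factorizations as
\cite{ABW}, but uses none of the results just listed. It needs only the facts
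(R1) and (R2) recalled in Section \ref{pre}. The point is that whether a set
of roots is a simple system for the roots in its span does not depend on a
choice of positive system. One may therefore prove this property by adjoining
the roots one at a time, and \emph{change the positive system at each step} so
that the new root becomes simple. Section \ref{ordering} constructs an
ordering which permits this, and Section \ref{proof} carries out the
induction. All Coxeter elements are treated alike, and $W$ may be reducible
or non-crystallographic.

The ingredients have precedents, and our contribution is to combine them into
a direct proof of uniqueness. The closest are the proof of
\cite[Theorem 5.1]{BW2}, which contains the positivity argument used in Lemma
\ref{lem:adjoin}, and Reading's work on sortable elements \cite{Rd}. Reading
argues by conjugating a Coxeter element by its first letter, and observes a
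form of Lemma \ref{lem:adjoin} for the canonical generators of noncrossing
parabolic subgroups. Other sources are indicated where they are used.

\section{Preliminaries}
\label{pre}

\noindent
{\bf Roots and simple sets.}
Let $\Phi$ be a root system for $W$, spanning a Euclidean space $V$ of
dimension $\ell$, and let $t_\beta$ be the reflection with root $\beta$. A
\emph{positive system} consists of the roots on which some linear functional,
vanishing on no root, is positive.

\begin{definition}
A set $B \subseteq \Phi$ is \emph{simple} if it is linearly independent and
every root in $\spn(B)$ is a nonnegative or a nonpositive linear combination
of $B$.
\label{def:simple}
\end{definition}

Subsets of simple sets are simple, and the simple sets which span $V$ are the
usual simple systems. We use the following two facts about a positive
system $P$.
\begin{enumerate}
\item[(R1)] If $U \subseteq V$ is a subspace spanned by roots, then exactly
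one simple subset of $P$ spans $U$. Every root in $P \cap U$ is a nonnegative
combination of this subset.
\item[(R2)] If $\beta$ belongs to the simple system of $P$, then $t_\beta$
permutes $P \setminus \{\beta\}$.
\end{enumerate}
The first is \cite[Theorem 1.3]{Hu}, applied to the root system $\Phi \cap U$
and its positive system $P \cap U$. The second is \cite[Proposition 1.4]{Hu}.

\begin{lemma}
Let $P$ be a positive system with simple system $\Delta$ and let
$\beta \in \Delta$. If $B \subseteq P \cap \spn(\Delta \setminus \{\beta\})$
is simple, then so is $B \cup \{\beta\}$.
\label{lem:adjoin}
\end{lemma}
\begin{proof}
Let $D$ be the simple subset of $P$ with the same span as $B \cup \{\beta\}$,
so that $|D| = |B|+1$. Write $\beta$ and each element of $B$ as nonnegative
combinations of $D$. Since $D \subseteq P$, nothing cancels when these
combinations are expanded in the basis $\Delta$. For $\beta$ this forces
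$\beta \in D$, and for an element of $B$ it shows that the combination does
not involve $\beta$. Thus $\spn(B) \subseteq \spn(D \setminus \{\beta\})$,
with equality by dimension. Both $B$ and $D \setminus \{\beta\}$ are simple
subsets of $P$, so they coincide by (R1).
\end{proof}

\medskip
\noindent
{\bf Chains and EL-labelings.}
Label the covering relations of a finite bounded graded poset by elements of a
totally ordered set. A maximal chain of an interval is \emph{rising} if its
labels, read upwards, strictly increase. The labeling is an
\emph{EL-labeling} \cite{Bj} if each interval has exactly one rising maximal
chain, and its sequence of labels lexicographically precedes those of the
other maximal chains. A poset with such a labeling is \emph{EL-shellable}.

The poset $\nc_W(\gamma)$ is graded by $l_T$, and its \emph{natural labeling}
gives a covering relation $(x,y)$ the label $x^{-1}y \in T$. By a
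\emph{shortest factorization} of $w$ we mean an expression of $w$ as a product
of $l_T(w)$ reflections. By the definition of $\preceq$, reading labels is a
bijection from the maximal chains of an interval $[u,v]$ to the shortest
factorizations of $w = u^{-1}v$. Moreover $w \preceq v$, because
$w^{-1}v = w^{-1}uw$ and $l_T$ is invariant under conjugation. Hence
\begin{equation}
u \preceq v \preceq \gamma \quad \Longrightarrow \quad u^{-1}v \preceq \gamma.
\label{eq:quotient}
\end{equation}

\medskip
\noindent
{\bf Coxeter elements and moved spaces.}
From now on fix a Coxeter element $\gamma = s_1 s_2 \cdots s_\ell$. Here
$s_i = t_{\sigma_i}$ and $\Pi = \{\sigma_1,\dots,\sigma_\ell\}$ is the simple
system, listed in any order, of a positive system $\Phi^+$. For $w \in W$ let
$M(w) = (w-1)V$. The identity $uv - 1 = (u-1)v + (v-1)$ gives
\begin{equation}
M(uv) \subseteq M(u) + M(v), \quad \text{and so} \quad
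M(t_{\beta_1} \cdots t_{\beta_k}) \subseteq \spn(\beta_1,\dots,\beta_k).
\label{eq:moved}
\end{equation}
The next lemma is standard (see \cite{Ca} and \cite[Section 2]{BW1}); we
include its proof.

\begin{lemma}
{\rm (i)} No nonzero vector is fixed by $\gamma$.

{\rm (ii)} If $t_{\beta_1} \cdots t_{\beta_k}$ is a shortest factorization of
$w \preceq \gamma$, then $\beta_1,\dots,\beta_k$ span $M(w)$.
\label{lem:moved}
\end{lemma}
\begin{proof}
(i) If $\gamma x = x$, then $s_1 x - x = s_2 \cdots s_\ell \, x - x$ lies in
$\RR\sigma_1 \cap \spn(\sigma_2,\dots,\sigma_\ell) = 0$. So $s_1$ and
$s_2 \cdots s_\ell$ both fix $x$. Continuing in this way, $x$ is orthogonal to
every $\sigma_i$ and hence is zero.

(ii) By (i) and (\ref{eq:moved}) we have
$V = M(\gamma) = M(w) + M(w^{-1}\gamma)$, and the last summand has dimension
at most $l_T(\gamma) - k \le \ell - k$. Thus $\dim M(w) \ge k$, and the second
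inclusion in (\ref{eq:moved}) is an equality.
\end{proof}

\section{Positive systems and an ordering of the reflections}
\label{ordering}

Extend the indices of $s_i$ and $\sigma_i$ periodically modulo $\ell$, and put
\[ g_0 = 1, \qquad g_m = s_1 s_2 \cdots s_m, \qquad
\rho_m = g_{m-1} \sigma_m \qquad (m \ge 1). \]
This is the sequence of roots used by Steinberg \cite{Ste}, except that we
impose no condition on the order in which $\Pi$ is listed. The argument below
that it contains every positive root goes back to \cite{BGP}.

\begin{lemma}
Every root in $\Phi^+$ occurs among $\rho_1, \rho_2, \dots$. Order $\Phi^+$ by
first occurrence. Then for each $\beta \in \Phi^+$ there is a positive system
$P$, with simple system $\Delta$, such that
\begin{enumerate}
\item[(i)] $P$ contains every $\beta' \in \Phi^+$ with $\beta' > \beta$;
\item[(ii)] $\beta \in \Delta$ and
$M(t_\beta \gamma) \subseteq \spn(\Delta \setminus \{\beta\})$.
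\end{enumerate}
\label{lem:order}
\end{lemma}
\begin{proof}
Let $P_m = g_m \Phi^+$. By (R2), the only root of $P_{m-1}$ which is missing
from $P_m = g_{m-1} s_m \Phi^+$ is $\rho_m$. Hence a root of $\Phi^+ = P_0$
lies in $P_m$ as long as it is not one of $\rho_1,\dots,\rho_m$.

Let $\beta \in \Phi^+$. The sum of the $\gamma$-orbit of $\beta$ is fixed by
$\gamma$, so it is zero by Lemma \ref{lem:moved} (i). Therefore
$\gamma^{-j}\beta \notin \Phi^+$ for some $j \ge 1$. This says that
$\beta \notin P_{j\ell}$, so $\beta$ occurs in the sequence.

Let $\rho_m$ be its first occurrence, put $g = g_{m-1}$, and take
$P = P_{m-1}$ and $\Delta = g\Pi$. Then (i) holds by the first paragraph, and
$\beta = g\sigma_m \in \Delta$. Conjugating $\gamma$ successively by
$s_1,\dots,s_{m-1}$ moves the first letter to the end each time, so
$g^{-1}\gamma g = s_m s_{m+1} \cdots s_{m+\ell-1}$. As
$t_\beta = g s_m g^{-1}$, we get
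\[ t_\beta \gamma = g \, s_{m+1} \cdots s_{m+\ell-1} \, g^{-1}. \]
This is a product of reflections with roots in $\Delta \setminus \{\beta\}$,
so (ii) follows from (\ref{eq:moved}).
\end{proof}

We transfer this ordering from $\Phi^+$ to $T$ by the bijection
$\beta \mapsto t_\beta$.

\begin{example}
In type $A_3$ take $\sigma_i = e_i - e_{i+1}$, so that $\gamma$ is the cycle
$(1,2,3,4)$. The roots $\rho_1,\dots,\rho_7$ are
\[ e_1 - e_2, \ \ e_1 - e_3, \ \ e_1 - e_4, \ \ e_2 - e_3, \ \ e_2 - e_4,
\ \ e_2 - e_1, \ \ e_3 - e_4. \]
The negative root $\rho_6$ is skipped, and the transpositions are ordered
lexicographically. For $\beta = e_1 - e_3$ the proof gives
$\Delta = \{e_2 - e_1, \, e_1 - e_3, \, e_3 - e_4\}$, and indeed
$t_\beta\gamma = (1,2)(3,4)$. \qed
\end{example}

\section{Proof of Theorem \ref{thm:main}}
\label{proof}

Throughout this section $\Phi^+$ and $T$ are ordered as in Lemma
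\ref{lem:order}.

\begin{lemma}
Let $t_{\beta_1} \cdots t_{\beta_k}$ be a shortest factorization of
$w \preceq \gamma$ with $\beta_1 < \cdots < \beta_k$ in $\Phi^+$. Then
$\{\beta_1,\dots,\beta_k\}$ is simple.
\label{lem:rising}
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k = 0$ being trivial. Put $\beta = \beta_1$
and $B = \{\beta_2,\dots,\beta_k\}$. By (\ref{eq:quotient}), both $t_\beta w$
and $t_\beta\gamma$ lie in $\nc_W(\gamma)$. The product
$t_{\beta_2} \cdots t_{\beta_k}$ is a shortest factorization of $t_\beta w$,
so $B$ is simple by induction. Appending a shortest factorization of
$w^{-1}\gamma$ turns this product into a shortest factorization of
$t_\beta\gamma$, so $B \subseteq M(t_\beta\gamma)$ by Lemma
\ref{lem:moved} (ii). With $P$ and $\Delta$ chosen for $\beta$ as in Lemma
\ref{lem:order}, we thus have $\beta \in \Delta$ and
$B \subseteq P \cap \spn(\Delta \setminus \{\beta\})$. By Lemma
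\ref{lem:adjoin}, $B \cup \{\beta\}$ is simple.
\end{proof}

Theorem \ref{thm:main} is contained in the following more precise statement.

\begin{theorem}
For every finite Coxeter group $W$ and every Coxeter element $\gamma$, the
ordering of Lemma \ref{lem:order} makes the natural labeling of
$\nc_W(\gamma)$ an EL-labeling.
\label{thm:el}
\end{theorem}
\begin{proof}
Identify the maximal chains of an interval $[u,v]$ with the shortest
factorizations of $w = u^{-1}v$, and recall from (\ref{eq:quotient}) that
$w \preceq \gamma$.

The lexicographically first factorization is rising, by the usual exchange
argument (compare \cite[Theorem 3.5 (i)]{ABW}). Indeed, two consecutive
factors $t, t'$ of a shortest factorization are distinct, and if $t > t'$
then replacing them by $t', \, t'tt'$ gives an earlier factorization.

By Lemmas \ref{lem:rising} and \ref{lem:moved} (ii), the positive roots of any
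rising factorization form a simple subset of $\Phi^+$ which spans $M(w)$. By
(R1) there is only one such subset, and it can be listed increasingly in only
one way. Hence there is no other rising factorization.
\end{proof}

Suppose that $W$ is irreducible and that $\Pi$ is listed as one set of
mutually orthogonal roots followed by another. Steinberg \cite{Ste} showed
that the first $|T|$ terms of $\rho_1, \rho_2,\dots$ are then the positive
roots, so in this case our labeling is that of \cite[Theorem 4.2]{ABW}. For
arbitrary Coxeter elements, uniqueness of rising factorizations is stated in
\cite[Proposition 4.1.4]{STW}, for the ordering given by the sorting word of
the longest element and with a reference to \cite{ABW}.

Finally, the formula for the M\"obius function of an EL-labeled poset
\cite[Section 3.13]{Sta} yields the analogue of \cite[Corollary 4.3]{ABW} for
every $\gamma$.

\begin{corollary}
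For $u \preceq v$ in $\nc_W(\gamma)$, the number
$(-1)^{l_T(u^{-1}v)} \mu(u,v)$ counts the shortest factorizations of $u^{-1}v$
which are decreasing in the ordering of Lemma \ref{lem:order}. \qed
\end{corollary}

\end{document}
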